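\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Helly number of line transversals to disjoint unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danzer proved in 1957 that disjoint unit disks in the plane have a line
transversal whenever every five of them do, and asked what happens in higher
dimensions. We give the exact answer: for every $d\ge3$, the Helly number of
line transversals to disjoint unit balls in $\R^d$ is $4d-4$. We also show that
the Hadwiger number of disjoint balls of arbitrary radii is exactly $2d-1$.
Finally, we prove a transversal theorem for flats of any dimension $k$ and for
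separated families of convex bodies whose curvatures lie between two positive
constants. If every $(k+1)(d-k)+1$ of the bodies meet a common $k$-flat, then
one $k$-flat meets all but a bounded number of them. This threshold is also
best possible.
\end{abstract}

\section{Introduction}

A \emph{$k$-transversal} to a family $\F$ of convex sets in $\R^d$ is a
$k$-dimensional flat meeting all members of $\F$; for $k=1$ it is called a
\emph{line transversal}. All families in this paper are finite, and all balls
are closed. The \emph{Helly number} of a class of families is the least $h$
such that a family in the class has a transversal as soon as all its
subfamilies of size at most $h$ have one.

Danzer~\cite{Danzer} showed that the Helly number of line transversals to
disjoint unit disks in the plane is five. He conjectured that the corresponding
number for disjoint unit balls in $\R^d$ is finite, and asked how it depends
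on $d$. Finiteness was proved by Holmsen, Katchalski, and Lewis~\cite{HKL} for
$d=3$, and by Cheong et al.~\cite{CGHP} for all $d$, with the bound $4d-1$.
Colin de Verdi\`ere et al.~\cite{CGG} lowered this to $4d-2$ for $d\ge6$. In
the other direction, Cheong, Goaoc, and Holmsen~\cite{CGH} proved a lower bound
of $2d-1$. This left a gap of a factor of two, and the value was not known in
any dimension $d\ge3$. We determine it in all of them.

\begin{theorem}\label{thm:helly}
Let $d\ge3$. A family of pairwise disjoint unit balls in $\R^d$ has a line
transversal if every subfamily of size at most $4d-4$ has one. The number
$4d-4$ cannot be lowered.
\end{theorem}

In three dimensions, the answer is therefore eight.

When the radii vary, one has to take into account the order in which a line
meets the balls. Hadwiger~\cite{Hadwiger} proved that an ordered family of
disjoint compact convex sets in the plane has a line transversal if every three
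of them have a transversal respecting the order. For disjoint balls in $\R^d$,
the least number that can take the place of ``three'' is called the
\emph{Hadwiger number}. It was known to be $2d-1$ or $2d$~\cite{BGP,CGHP,CGH}.
We show that the smaller value is correct, and we need this exact value to
prove Theorem~\ref{thm:helly}.

\begin{theorem}\label{thm:hadwiger}
Let $d\ge2$. An ordered family of pairwise disjoint balls in $\R^d$ has a line
transversal if every subfamily of size at most $2d-1$ has an order-respecting
line transversal.
\end{theorem}

Both results rest on \emph{pinning}. A family pins a flat if that flat is an
isolated point in its space of transversals. Aronov, Cheong, Goaoc, and
Rote~\cite{ACGR} showed that a line pinned by polytopes in $\R^3$, and coplanar
with none of their facets, is already pinned by eight of them. That statement
is local, and it has no global counterpart: Holmsen and
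Matou\v{s}ek~\cite{HM} proved that there is no Helly number valid for disjoint
translates of all convex bodies in $\R^3$. We show that curvature allows one
to pass from local to global, and not only for lines.

Call a convex body $K$ \emph{$\kappa$-round} if through every boundary point of
$K$ there pass a sphere of radius $1$ enclosing $K$ and a sphere of radius
$1/\kappa$ contained in $K$. By Blaschke's rolling theorem, this holds if
$\partial K$ is $C^2$ with all principal curvatures in $[1,\kappa]$. After
scaling, the congruent copies of any fixed smooth body of positive curvature
are thus $\kappa$-round for some $\kappa$. A family is
\emph{$(k-1)$-separated} if no $(k-1)$-flat meets $k+1$ of its members. For
$k=1$ this means that the members are pairwise disjoint.

\begin{theorem}\label{thm:flats}
For $1\le k<d$ and $\kappa\ge1$ there is a constant $c=c(d,\kappa)$ with the
following property. Let $\F$ be a $(k-1)$-separated family of $\kappa$-round
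bodies in $\R^d$. If every subfamily of size at most $(k+1)(d-k)+1$ has a
$k$-transversal, then some $k$-flat meets all but at most $c$ members of $\F$.
The number $(k+1)(d-k)+1$ cannot be lowered, even for unit balls.
\end{theorem}

The first theorem of this kind is due to Katchalski and Lewis~\cite{KL}, for
disjoint translates in the plane. Holmsen~\cite{Holmsen} gave a
higher-dimensional analogue, which to our knowledge concerns hyperplanes; the
main point of Theorem~\ref{thm:flats} is the range $k\le d-2$. In that range,
Jung and P\'alv\"olgyi~\cite{JP} pierce families of balls by a bounded number of
$k$-flats under weaker hypotheses, whereas we obtain a single flat.

The exceptional bodies in Theorem~\ref{thm:flats} cannot be avoided. For lines
in dimension at least three this follows from Theorem~\ref{thm:helly}. For
$k\ge2$, no larger threshold would remove them:

\begin{proposition}\label{prop:none}
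For $2\le k<d$, there is no finite Helly number for $k$-transversals to
$(k-1)$-separated families of unit balls in $\R^d$.
\end{proposition}

We prove this for completeness and claim no priority for it. Related
constructions with unit balls appear in~\cite{AGPW,Holmsen}.

\paragraph*{Outline of the paper.}
Section~\ref{sec:prel} sets up coordinates for flats and lists the earlier
results we use. Section~\ref{sec:extension} proves the \emph{Extension Lemma},
which uses the Borsuk--Ulam theorem to show that a line pinned by $2d-1$ balls
also meets a further ball. In Section~\ref{sec:unit} we order a minimal family
of unit balls without a transversal by a majority vote among the lines that
miss only one ball. We then construct $4d-4$ balls that pin two lines at once.
Section~\ref{sec:round} gives a criterion for a flat to be the only transversal
of a family, and applies it to round bodies. The theorems are deduced in
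Section~\ref{sec:proofs}.

\section{Flats, contacts, and orders}\label{sec:prel}

\paragraph*{A space of flats.}
We write $B(x,t)$ for the ball with center $x$ and radius $t$. Fix a $k$-flat
$E$, and let $E^\perp$ be the space of vectors orthogonal to it. An affine map
$u\colon E\to E^\perp$ defines the flat $E(u)=\{\,x+u(x)\mid x\in E\,\}$. Every
$k$-flat whose orthogonal projection covers $E$ has this form. The maps $u$
form a vector space of dimension
\[
N=(k+1)(d-k).
\]

\paragraph*{Contacts.}
A \emph{contact} is a pair $(x,h)$ with $x\in E$ and $h$ a unit vector in
$E^\perp$. Its \emph{functional} is the linear map $u\mapsto h\cdot u(x)$. A
ball tangent to $E$ has the form $B(x+th,t)$ for a unique contact $(x,h)$.

Suppose that $E(u)$ meets this ball in the point $x'+u(x')$, and let $s$ be the
operator norm of the linear part of $u$. By the Cauchy--Schwarz inequality,
\[
|u(x)-th|\le s|x-x'|+|u(x')-th|\le t\sqrt{1+s^2}.
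\]
Squaring gives
\begin{equation}\label{eq:basic}
2\,h\cdot u(x)\ \ge\ |u(x)|^2/t-ts^2 .
\end{equation}

Contacts $(x_i,h_i)$ are in \emph{equilibrium} with weights $\nu_i\ge0$, not
all zero, if $\sum\nu_i\,h_i\cdot u(x_i)=0$ for all $u$. Equivalently,
$\sum\nu_i\varphi(x_i)h_i=0$ for every affine function $\varphi\colon E\to\R$.
The following first-order test is used for lines in~\cite{CGH,ACGR}.

\begin{lemma}\label{lem:first}
Consider a family of balls tangent to $E$.
\begin{itemize}
\item[(i)] If their functionals are linearly independent, then there are flats
arbitrarily close to $E$ that meet the interiors of all the balls.
\item[(ii)] If their functionals have rank $N$ and the contacts are in
equilibrium with strictly positive weights, then the balls pin $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $u$ on which all the functionals are positive. For small $\eps>0$,
the point $x_i+\eps u(x_i)$ of $E(\eps u)$ is interior to the $i$th ball.

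(ii) For each $u\ne0$ some functional is negative. By compactness there is a
$\delta>0$ such that $\min_i h_i\cdot u(x_i)\le-\delta\|u\|$ for all $u$. This
violates~\eqref{eq:basic} when $u\ne0$ is small.
\end{proof}

\paragraph*{Orders.}
Two disjoint balls $A$ and $B$, with centers $a$ and $b$, are strictly
separated by a hyperplane orthogonal to $b-a$. A common transversal with
direction $v$ therefore has $v\cdot(b-a)\neq0$, and it meets $A$ first exactly
when this product is positive. So the order along a transversal is determined
by its direction, and a limit of order-respecting transversals respects the
order.

\begin{theorem}[Borcea, Goaoc, and Petitjean~\cite{BGP}]\label{thm:convex}
For an ordered family of at least two disjoint balls in $\R^d$, the directions
of the order-respecting transversals form a strictly convex subset of the unit
sphere, and the transversals themselves form a connected set.
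\end{theorem}

In particular, every nontrivial nonnegative combination of direction vectors of
order-respecting transversals is again such a vector. Also, if the set of
directions contains two points, then it has nonempty interior.

For unit balls we need three further facts. Parts (i) and (iii) are due to
Cheong, Goaoc, and Na~\cite{CGN}, and part (ii) to Ha et al.~\cite{HCGY}. All
three can be found in~\cite[Sections 1 and 2]{HCGY}.

\begin{proposition}\label{prop:facts}
The following hold for pairwise disjoint unit balls in $\R^d$.
\begin{itemize}
\item[(i)] If a line with direction $v$ meets the balls with centers $a,b,c$ in
this order, then the angle between $v$ and $c-a$ is less than $\pi/4$.
\item[(ii)] Two unoriented lines that meet the same seven balls make an angle
of at most $\pi/4$.
\item[(iii)] No four balls have transversals in both of the orders $ABCD$ and
$BADC$.
\end{itemize}
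\end{proposition}

\section{A pinned line meets every further ball}\label{sec:extension}

We begin with a known consequence of strict convexity
(compare~\cite{CGHP,BGP}).

\begin{lemma}\label{lem:unique}
Suppose that an ordered family of at least two disjoint balls has an
order-respecting transversal, but none that meets the interiors of all the
balls. Then it has exactly one order-respecting transversal.
\end{lemma}

\begin{proof}
Let $\ell$ be such a transversal. No translate of $\ell$ meets all the
interiors. Hence no other transversal is parallel to $\ell$, because the line
halfway between the two would meet all the interiors. By
Theorem~\ref{thm:convex}, it now suffices to show that the direction of $\ell$
is never interior to the set of directions.

Identify $\ell$ with $\R$, and let $(z_i,h_i)$ be the contacts of the balls
tangent to $\ell$. The origin lies in the convex hull of the $h_i$, as
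otherwise a small translate of $\ell$ would meet all the interiors. Take a
relation $\sum\mu_ih_i=0$ with nonnegative coefficients and minimal nonempty
support. Up to scaling, it is the only linear relation on that support. The
support has at least two elements and the $z_i$ are distinct, so
$w=\sum\mu_iz_ih_i$ is not zero.

Consider the lines given by $u(z)=p-\eps zw$, with $p\in\ell^\perp$ arbitrary.
They satisfy $\sum\mu_ih_i\cdot u(z_i)=-\eps|w|^2$. For a
transversal,~\eqref{eq:basic} bounds this sum from below by $-O(\eps^2)$,
uniformly in $p$. So for small $\eps>0$ no transversal has this direction.
\end{proof}

The next proof splits a linear relation into its positive and negative parts
and applies the Borsuk--Ulam theorem, in the spirit of the topological Radon
theorem~\cite{BB}. It also uses Michael's selection theorem~\cite{Michael}: a
lower semicontinuous map from a compact metric space to the nonempty closed
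convex subsets of a Euclidean space has a continuous selection.

\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $\G=\{B_1,\dots,B_{2d-1}\}$, and let $\G\cup\{X\}$ be an ordered family of
$2d$ disjoint balls in $\R^d$. Suppose that $\G$ has exactly one
order-respecting transversal $\ell$, and that $(\G\setminus\{B_i\})\cup\{X\}$
has an order-respecting transversal $\ell_i$ for every $i$. Then $\ell$
meets $X$.
\end{lemma}

\begin{proof}
Write $\R^d=\R^{d-1}\times\R$ so that $\ell$ has direction $v_0=(0,1)$, and let
$v_i=(q_i,w_i)$ be the direction of $\ell_i$. The solutions $y\in\R^{2d-1}$ of
$\sum y_iq_i=0$ form a space of dimension at least $d$. Let $S$ be the unit
sphere of a $d$-dimensional space of solutions. For $y\in S$ put
$y_i^+=\max(y_i,0)$ and
\[
q(y)=\eps\sum_i y_i^+q_i .
\]
Then $q(y)=q(-y)$. Fix $\eps>0$ so small that, for all $y\in S$, we have
$\eps\sum y_i^+w_i<1$ and the vector $(q(y),1)$ orders the centers of $\G$ in
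the same way as $v_0$.

Let $\G(y)$ consist of the balls $B_i$ with $y_i\le0$, together with $X$ if
$q(y)=0$ and $\sum y_i\ge0$. We claim that $\G(y)$ has a transversal parallel
to $(q(y),1)$. This is trivial if $|\G(y)|\le1$. Otherwise we apply
Theorem~\ref{thm:convex}, noting that each $\ell_i$ with $y_i>0$ is an
order-respecting transversal to $\G(y)$.
\begin{itemize}
\item If $X\notin\G(y)$, then $\ell$ is such a transversal too. The claim
follows because
\[
(q(y),1)=\eps\sum y_i^+v_i+\Bigl(1-\eps\sum y_i^+w_i\Bigr)v_0 .
\]
\item If $X\in\G(y)$, then some $y_i$ is positive, so $\sum y_i^+v_i$ is the
direction of a transversal to $\G(y)$. Since $q(y)=0$, this vector is parallel
to $(0,1)=(q(y),1)$.
\end{itemize}

Let $P(y)$ be the set of all $p\in\R^{d-1}$ such that the line through $(p,0)$
with direction $(q(y),1)$ meets every ball of $\G(y)$. Each ball confines $p$
to a solid ellipsoid that depends continuously on $y$. So $P(y)$ is closed and
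convex, and it is nonempty by the claim.

We check that $P$ is lower semicontinuous. Let $y_n\to y$ and $p\in P(y)$; we
must show that $\dist(p,P(y_n))\to0$. After splitting the sequence into
finitely many subsequences, we may assume that $\G(y_n)$ is a fixed family
$\mathcal H$. Each ball belongs to $\G(\cdot)$ on a closed subset of $S$, so
$\mathcal H\subseteq\G(y)$. Let $Q$ be the intersection of the ellipsoids of
$\mathcal H$ at $y$; it contains $p$. If $Q$ has interior points, then $p$ is a
limit of such points, and each of them lies in $P(y_n)$ for large $n$. If not,
then $Q=\{p\}$, since ellipsoids are strictly convex. In that case the sets
$P(y_n)$ are nonempty, uniformly bounded, and accumulate only at $p$. In both
cases $\dist(p,P(y_n))\to0$.

Michael's theorem gives a continuous map $p\colon S\to\R^{d-1}$ with
$p(y)\in P(y)$. As $S$ is a $(d-1)$-sphere, the Borsuk--Ulam theorem yields a
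$y\in S$ with $p(y)=p(-y)$. The line through $(p(y),0)$ with direction
$(q(y),1)$ then meets all of $\G(y)\cup\G(-y)$, which contains $\G$. By the
choice of $\eps$ it respects the order of $\G$, so it is $\ell$. Hence
$q(y)=q(-y)=0$. One of $y$ and $-y$ has a nonnegative coordinate sum, so
$X\in\G(y)\cup\G(-y)$, and $\ell$ meets $X$.
\end{proof}

\section{Minimal families of unit balls without a transversal}\label{sec:unit}

\subsection{The majority order}

Two oriented transversals \emph{disagree} on a pair of balls if they meet these
two balls in opposite orders. The following lemma is implicit
in~\cite{CGN,HCGY}.

\begin{lemma}\label{lem:onepair}
Two oriented transversals to at least seven disjoint unit balls, whose
directions make an angle of at most $\pi/2$, disagree on at most one pair.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(ii) the angle is at most $\pi/4$. By part~(i),
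the lines then agree on every pair that is not consecutive on the first line.
Two reversed pairs cannot overlap, since reversing $AB$ and $BC$ also reverses
$AC$. Two disjoint reversed pairs would therefore produce the orders $ABCD$ and
$BADC$, contrary to part~(iii).
\end{proof}

\begin{lemma}\label{lem:majority}
Let $\F$ be a family of $n\ge9$ disjoint unit balls in which every proper
subfamily has a line transversal. Then $\F$ can be ordered so that every
subfamily of size less than $n/2+1$ has an order-respecting transversal.
\end{lemma}

\begin{proof}
Identify $\F$ with $\{1,\dots,n\}$, and let $\ell_i$ be a transversal to
$\F\setminus\{i\}$. Orient $\ell_1$ arbitrarily. By
Proposition~\ref{prop:facts}(ii), we can orient each $\ell_i$ to make an angle
of at most $\pi/4$ with $\ell_1$. By Lemma~\ref{lem:onepair}, any two lines
$\ell_i$ and $\ell_j$ then disagree on at most one pair in
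$\F\setminus\{i,j\}$.

For a pair $p$ of balls, let each $i\notin p$ vote for the order in which
$\ell_i$ meets $p$. Order $p$ according to the majority, breaking ties
arbitrarily, and let $O(p)$ be the set of outvoted indices. Then
$|O(p)|\le(n-2)/2$, and at least four indices are on the winning side.

We claim that every $\G\subseteq\F$ contains at most one pair $p$ with
$O(p)\not\subseteq\G$. Suppose that $p$ and $q$ are two such pairs, and put
$W=\F\setminus(p\cup q)$. The set $W$ contains an element of $O(p)$ and at
least two winners of the vote on $p$. So this vote splits $W$ into two nonempty
parts, and the same is true for the vote on $q$. The complete bipartite graph
of the first partition is connected, so one of its edges $ij$ also crosses the
second partition. Then $\ell_i$ and $\ell_j$ disagree on both $p$ and $q$, a
contradiction.

Now let $|\G|<n/2+1$. More than $(n-2)/2$ indices lie outside $\G$. By the
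claim, one of them is on the winning side for every pair in $\G$, and its line
meets $\G$ as the majority prescribes. The case $|\G|=3$ shows that the
majority relation is transitive, so it is the required order.
\end{proof}

\subsection{Two lines pinned at once}

Our lower bound pins each of two lines by $2d-1$ balls. The two pinnings share
only two balls, which the lines meet in opposite orders.

\begin{lemma}\label{lem:construction}
For $d\ge3$ there are $4d-4$ disjoint unit balls in $\R^d$ such that no line
meets all their interiors, while the interiors of any $4d-5$ of them have a
line transversal.
\end{lemma}

\begin{proof}
Use coordinates $(x,y,z)\in\R\times\R^{d-2}\times\R$. For a small $\alpha>0$,
put
\[
v=(\sin\alpha,0,\cos\alpha),\qquad e=(\cos\alpha,0,-\sin\alpha).
\]
Let $\ell^+=\R v$, and let $\ell^-$ be its mirror image in the hyperplane
$z=0$. Orient both lines by increasing $z$. Let $A$ and $B$ be the unit balls
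centered at
\[
\pm(1/\cos\alpha,0,0)=\pm(e+v\tan\alpha).
\]
Both lines are tangent to $A$ and $B$, and they disagree on this pair.

For $1\le i\le2d-3$ let $\lambda_i=3i$. Let $n_i$ be the unit vector in the
$y$-space that is a positive multiple of
$(-1)^i(1,\lambda_i^2,\lambda_i^4,\dots,\lambda_i^{2d-6})$, and put
$h_i=(n_i-e)/\sqrt2$. Let $C_i$ be the unit ball centered at $\lambda_iv+h_i$,
and let $C_i'$ be its mirror image. Our family $\F$ consists of $A$, $B$, and
all the $C_i$ and $C_i'$. It is symmetric about the hyperplane $z=0$.

For small $\alpha$ the balls are disjoint. The centers of $A$ and $B$ are at
distance $2/\cos\alpha$. Any other two of $A,B,C_1,\dots,C_{2d-3}$ have centers
more than $2$ apart in the direction $v$. Finally, each $C_i$ lies in the open
halfspace $z>0$.

The line $\ell^-$ contains the point $\lambda_iv-\delta_ie$, where
$\delta_i=\lambda_i\tan2\alpha$. The squared distance from this point to the
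center of $C_i$ is $1-\sqrt2\,\delta_i+\delta_i^2$, which is less than $1$ for
small $\alpha$. So $\ell^-$ meets the interior of every $C_i$, and by symmetry
$\ell^+$ meets the interior of every $C_i'$. Both lines are therefore
transversals to $\F$.

The balls $A$, $B$, and $C_i$ are tangent to $\ell^+$. If we identify $\ell^+$
with $\R$, their contacts are $(\tan\alpha,e)$, $(-\tan\alpha,-e)$, and
$(\lambda_i,h_i)$. Real coefficients $\nu_A,\nu_B,\nu_i$ form a linear relation
among their functionals exactly when
\[
\sum\nu_in_i=\sum\nu_i\lambda_in_i=0,\qquad
\nu_A-\nu_B=\frac{\sum\nu_i}{\sqrt2},\qquad
(\nu_A+\nu_B)\tan\alpha=\frac{\sum\nu_i\lambda_i}{\sqrt2}.
\]
The first condition says that the numbers $(-1)^i\nu_i$, multiplied by fixed
positive factors, form a relation among the $2d-3$ vectors
$(1,\lambda_i,\lambda_i^2,\dots,\lambda_i^{2d-5})\in\R^{2d-4}$. By Cramer's
rule and the Vandermonde determinant, that relation is unique up to scaling,
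and its coefficients are nonzero and alternate in sign. So we may take all
$\nu_i>0$. The other two conditions determine $\nu_A$ and $\nu_B$, and both are
positive because $\lambda_i>\tan\alpha$.

Thus these $2d-1$ functionals have a single relation, and it is strictly
positive. They have rank $2d-2$, and any $2d-2$ of them are independent. By
Lemma~\ref{lem:first}(ii), $\F$ pins $\ell^+$, and by symmetry it pins
$\ell^-$.

Now delete one ball from $\F$. By symmetry we may assume that it is $A$, $B$,
or some $C_i$. Lemma~\ref{lem:first}(i) gives lines arbitrarily close to
$\ell^+$ that meet the interiors of the remaining $2d-2$ tangent balls. If such
a line is close enough, it also meets the interiors of all the $C_i'$.

Finally, let $\ell$ be any transversal to $\F$, and note that $|\F|\ge8$.
Orient $\ell$ to make an angle of at most $\pi/4$ with $\ell^+$. By
Lemma~\ref{lem:onepair}, any two of $\ell,\ell^+,\ell^-$ disagree on at most
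one pair. The line $\ell$ disagrees on $\{A,B\}$ with one of the other two, say
with $\ell^-$. Then both $\ell$ and $\ell^+$ agree with $\ell^-$ on all other
pairs, so they induce the same order. The transversals with this order form a
connected set by Theorem~\ref{thm:convex}, and $\ell^+$ is isolated, so
$\ell=\ell^+$. Hence $\ell^+$ and $\ell^-$ are the only transversals to $\F$,
and neither meets the interior of $A$.
\end{proof}

\section{Pinning flats by round bodies}\label{sec:round}

\subsection{When a flat is the only transversal}

Theorem~\ref{thm:convex} is not available for other bodies or for other flats.
Its role is taken by the following criterion.

\begin{lemma}\label{lem:rigid}
Let contacts $(x_i,h_i)$ on a $k$-flat $E$ be in equilibrium with weights
$\nu_i>0$, and let $t_i>0$. Suppose that
\begin{equation}\label{eq:wide}
\sum\nu_i\bigl(\dist(x_i,L)^2/t_i-t_i\bigr)>0
\qquad\text{for every $(k-1)$-flat }L\subset E.
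\end{equation}
Then $E$ is the only $k$-transversal to the balls $B(x_i+t_ih_i,t_i)$.
Moreover,~\eqref{eq:wide} holds if $\sum\nu_i\dist(x_i,L)>\sum\nu_it_i$ for
every such $L$.
\end{lemma}

\begin{proof}
Let $E'$ be a $k$-transversal. If its projection to $E$ were contained in a
$(k-1)$-flat $L$, then $\dist(x_i,L)\le t_i$ for all $i$, contrary
to~\eqref{eq:wide}. So $E'=E(u)$ for some $u$. Summing~\eqref{eq:basic} with
the weights $\nu_i$ gives
\[
\sum\nu_i\bigl(|u(x_i)|^2/t_i-t_is^2\bigr)\le0 .
\]
Suppose that $s>0$. Choose a unit vector $w\in E^\perp$ such that the function
$w\cdot u$ has a gradient of length $s$, and let $L$ be its zero set. Then
$|u(x_i)|\ge s\dist(x_i,L)$, which contradicts~\eqref{eq:wide}. So $s=0$, the
map $u$ is constant, and the displayed inequality forces $u=0$. The last
assertion follows from $a^2/t-t\ge2(a-t)$.
\end{proof}

A set of at least $k+1$ points is \emph{$\Delta$-spread} if no $(k-1)$-flat is
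within distance $\Delta$ of $k+1$ of the points. For such points,
condition~\eqref{eq:wide} can be checked without knowing the weights.

\begin{lemma}\label{lem:spread}
Let $\Delta>0$, and let contacts $(x_i,h_i)$ be in equilibrium with weights
$\nu_i$. If the points $x_i$ are $\Delta$-spread, then
$\sum\nu_i\dist(x_i,L)>\Delta\sum\nu_i$ for every $(k-1)$-flat $L\subset E$.
\end{lemma}

\begin{proof}
Let $\varphi\colon E\to\R$ be a signed distance to $L$. For each unit vector
$w\in E^\perp$, the numbers $\gamma_i=\nu_i\,h_i\cdot w$ form an affine
dependence of the $x_i$. The mean of $|h_i\cdot w|$ over all $w$ is positive
and independent of $i$. So it suffices to prove that every nonzero affine
dependence $\gamma$ satisfies
\begin{equation}\label{eq:dep}
\sum|\gamma_i|\,|\varphi(x_i)|>\Delta\sum|\gamma_i| .
\end{equation}
Every dependence is a sum, without cancellation of signs, of dependences with
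minimal support. Any $k+1$ of the points are affinely independent. We may
therefore assume that there are exactly $k+2$ points and that all $\gamma_i$
are nonzero.

These points span $E$, so the unit vector $\nabla\varphi$ can be written as
$\sum\gamma_ir_ix_i$ with $\sum\gamma_ir_i=0$. Subtracting a common number $r$
from all the $r_i$ preserves both equations. For $r=r_j$, the coefficients
$\beta_i=\gamma_i(r_i-r_j)$ satisfy $\beta_j=0$. Let $\psi$ be the affine
function on $E$ with $\psi(x_i)=\operatorname{sign}\beta_i$ for $i\ne j$. Then
$|\nabla\psi|\ge\nabla\psi\cdot\nabla\varphi=\sum|\beta_i|$, and the zero set
of $\psi$ is within distance $1/|\nabla\psi|$ of $k+1$ of the points. Hence
\[
\sum_i|\gamma_i|\,|r_i-r_j|<1/\Delta\qquad\text{for every }j.
\]
Adding these inequalities for the largest and the smallest $r_j$ gives
$(r_{\max}-r_{\min})\sum|\gamma_i|<2/\Delta$. On the other hand, for
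$r=(r_{\max}+r_{\min})/2$ we have
\[
1=|\nabla\varphi|^2=\sum\gamma_i(r_i-r)\varphi(x_i)
\le\frac{r_{\max}-r_{\min}}2\sum|\gamma_i|\,|\varphi(x_i)| .
\]
The two estimates imply~\eqref{eq:dep}.
\end{proof}

\subsection{Optimal flats}

For a $\kappa$-round body $K$, fix the center $a_K$ of a ball of radius
$1/\kappa$ inside $K$, and call it the \emph{anchor} of $K$. For $t\ge0$ let
$K^t=a_K+t(K-a_K)$, so that
\[
B(a_K,t/\kappa)\subseteq K^t\subseteq B(a_K,2t).
\]
For a $k$-flat $E$, let $t_K(E)$ be the least $t$ such that $E$ meets $K^t$.
This is a continuous function of $E$, and $E$ meets $K$ exactly when
$t_K(E)\le1$. For a family $\G$ put
\[
\tau(\G)=\min_E\max_{K\in\G}t_K(E).
\]
This minimum, and the one in the next lemma, exist by compactness.

If $t=t_K(E)>0$, then $E$ touches $K^t$ in a point $x_K$ whose inner unit
normal $h_K$ lies in $E^\perp$. We call $(x_K,h_K)$ the contact of $K$.
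Roundness gives
\begin{equation}\label{eq:inball}
K^t\subseteq B(x_K+th_K,t).
\end{equation}
The convex function $x\mapsto\min\{\,t'\mid x\in K^{t'}\,\}$ is differentiable
at $x_K$, because $K$ has a unique supporting hyperplane at each boundary
point. Its gradient there is $-\sigma_Kh_K$, where $1/\sigma_K$ is the distance
from $a_K$ to a supporting hyperplane of $K$. So $1/2\le\sigma_K\le\kappa$, and
\begin{equation}\label{eq:descent}
t_K(E(\eps u))\le t_K(E)-\eps\,\sigma_K\,h_K\cdot u(x_K)+o(\eps).
\end{equation}

\begin{lemma}\label{lem:optimal}
Let $E$ minimize the sum of the $m$ largest values $t_K(E)$, $K\in\G$, and
suppose that the $m$th largest value $t^*$ is positive. Then there are numbers
$\mu_K\in[0,1]$ with sum $m$, vanishing when $t_K(E)<t^*$, such that
$\sum\mu_Kt_K(E)$ equals the minimum and the contacts are in equilibrium with
weights $\mu_K\sigma_K$.
\end{lemma}

\begin{proof}
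Call an $m$-element subfamily $I$ \emph{active} if it maximizes
$\sum_{K\in I}t_K(E)$, and assign to it the functional
$u\mapsto\sum_{K\in I}\sigma_Kh_K\cdot u(x_K)$. If all these functionals were
positive at some $u$, then by~\eqref{eq:descent} the flat $E(\eps u)$ would
improve on $E$ for small $\eps>0$. So some convex combination of them vanishes.
Let $\mu$ be the same combination of the indicator vectors of the active
subfamilies.
\end{proof}

\subsection{Small certificates}

For the rest of this section, $\F$ satisfies the hypotheses of
Theorem~\ref{thm:flats}. We put
\[
T=2(k+2)\kappa,\qquad M(\rho)=\lceil k(\kappa\rho+1)^d\rceil .
\]

\begin{lemma}\label{lem:rough}
\leavevmode
\begin{itemize}
\item[(i)] If the vertices of a $j$-simplex are within distance $\Delta$ of a
$(j-1)$-flat, then some altitude of the simplex is at most $(j+1)\Delta$.
\item[(ii)] $\tau(\F)\le T$.
\item[(iii)] At most $M(\rho)$ members of $\F$ have their anchor within
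distance $\rho$ of any given $(k-1)$-flat.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Project the flat into the affine hull of the simplex. This yields an affine
function $\varphi$ on that hull with $|\nabla\varphi|=1$ and
$|\varphi|\le\Delta$ at the vertices. Expand $\varphi$ in the $j+1$ barycentric
coordinates, and note that the lengths of their gradients are the reciprocals
of the altitudes.

(ii) We may assume that the anchors do not lie in a $k$-flat. Let $E$ be the
affine hull of a $k$-simplex of largest volume spanned by anchors. Adding an
anchor $a_K\notin E$ gives a $(k+1)$-simplex whose smallest altitude is
$\dist(a_K,E)$. Since $k+2\le N+1$, its vertices are within distance $2$ of a
$k$-flat. By~(i) we get $\dist(a_K,E)\le2(k+2)$, so $t_K(E)\le T$.

(iii) Project along the flat. The projections of the balls $B(a_K,1/\kappa)$ in
question lie in a ball of radius $\rho+1/\kappa$. They cover no point more than
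$k$ times, as $\F$ is $(k-1)$-separated. The bound follows by comparing
volumes.
\end{proof}

\begin{lemma}\label{lem:basis}
Suppose that the anchors of $\G\subseteq\F$ are $3T$-spread, and let
$t=\tau(\G)$. Then $t\le1$, and there is a subfamily $\G_0\subseteq\G$ of size
at most $N+1$ such that the sets $K^t$, $K\in\G_0$, have exactly one
$k$-transversal.
\end{lemma}

\begin{proof}
If $t=0$, take any $k+1$ members. Otherwise apply Lemma~\ref{lem:optimal} with
$m=1$ to get an optimal flat $E$ and an equilibrium. By Carath\'eodory's
theorem, we may assume that its support $\G_0$ has at most $N+1$ members. All
of them satisfy $t_K(E)=t$. Give every other $K\in\G$ the weight zero and an
arbitrary contact with $x_K\in E\cap K^t$.

Since $|x_K-a_K|\le2t\le2T$, the points $x_K$ are $T$-spread. By
Lemmas~\ref{lem:spread} and~\ref{lem:rigid} and by~\eqref{eq:inball}, $E$ is
the only $k$-transversal to the sets $K^t$, $K\in\G_0$. It misses their
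interiors, so $\tau(\G_0)=t$. By hypothesis $\G_0$ has a $k$-transversal, and
so $t\le1$.
\end{proof}

In particular, no exceptional bodies are needed when the anchors of $\F$ itself
are $3T$-spread. This is an analogue, for flats and round bodies, of
Gr\"unbaum's theorem on thinly distributed balls~\cite{Grunbaum}. Two more
lemmas reduce the general case to spread subfamilies.

\begin{lemma}\label{lem:obstruction}
There are constants $m$ and $b$, depending only on $d$ and $\kappa$, with the
following property. If every $k$-flat misses at least $m$ members of
$\G\subseteq\F$, then some subfamily of $\G$ of size at most $b$ has no
$k$-transversal.
\end{lemma}

\begin{proof}
Put $\rho=13\kappa T$ and $m=2M(\rho)$. Take $E$ and $\mu$ from
Lemma~\ref{lem:optimal}, and write $t_K=t_K(E)$ and $\nu_K=\mu_K\sigma_K$. All
sums below run over the support of $\mu$. Since $E$ misses at least $m$
members, we have $t_K>1$ on this support.

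By Lemma~\ref{lem:rough}(ii) and the optimality of $E$, we have
$\sum\nu_Kt_K\le\kappa mT$. Let $L\subset E$ be a $(k-1)$-flat. By
Lemma~\ref{lem:rough}(iii), the members whose anchors are farther than $\rho$
from $L$ have total $\mu$-weight at least $m/2$. Therefore
\[
\sum\nu_K\dist(a_K,L)\ \ge\ m\rho/4\ >\ 3\sum\nu_Kt_K .
\]
As $|x_K-a_K|\le2t_K$, it follows that $\sum\nu_K\dist(x_K,L)>\sum\nu_Kt_K$.
So~\eqref{eq:wide} holds.

The equilibrium and condition~\eqref{eq:wide} depend on $\nu$ only through
$b=N+\binom{k+2}2+1$ linear forms. These are the $N$ coordinates of the
weighted sum of the functionals, the coefficients of the quadratic form
$\varphi\mapsto\sum\nu_K\varphi(x_K)^2/t_K$ on the space of affine functions,
and the sum $\sum\nu_Kt_K$. By Carath\'eodory's theorem for cones, the same
values are attained by nonnegative weights supported on at most $b$ bodies. By
Lemma~\ref{lem:rigid} and~\eqref{eq:inball}, no $k$-flat other than $E$ meets
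all these bodies. The flat $E$ misses them too, because $t_K>1$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
There is a constant $r$, depending only on $d$ and $\kappa$, with the following
property. Among any $r$ pairwise disjoint nonempty subfamilies of $\F$, each of
size at most $b$, there are $N+2$ such that every choice of one member from
each of them has $3T$-spread anchors.
\end{lemma}

\begin{proof}
Order the subfamilies, and number the members within each. Consider $k+1$
subfamilies in increasing order. If one can choose a member from each so that
the anchors are within distance $3T$ of a $(k-1)$-flat, color this
$(k+1)$-tuple by the list of numbers of one such choice. Otherwise color it
white. Put $\rho=3(k+1)T$. For large $r$, Ramsey's theorem gives a
monochromatic collection of $\max\{N+2,(k+1)(M(\rho)+1)\}$ subfamilies. If its
color is white, we are done.

Suppose that the color is $(\pi_0,\dots,\pi_k)$. Take $k+1$ consecutive blocks
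of $M(\rho)+1$ subfamilies from the collection, and let $S_j$ consist of the
anchors of the members numbered $\pi_j$ in block $j$. Every tuple in
$S_0\times\dots\times S_k$ is within distance $3T$ of a $(k-1)$-flat. By
Lemma~\ref{lem:rough}(iii), each $S_j$ has a point farther than $\rho$ from any
given flat of dimension at most $k-1$. So some tuple spans a $k$-simplex, and
in a simplex of largest volume among these tuples every altitude exceeds
$\rho$. This contradicts Lemma~\ref{lem:rough}(i).
\end{proof}

\section{Proofs of Theorems~\ref{thm:helly},~\ref{thm:hadwiger},
and~\ref{thm:flats}}\label{sec:proofs}

We start with the Hadwiger number. The reduction to a pinned line by shrinking
goes back to Klee and Hadwiger, and is also used in~\cite{CGHP}.

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
We may assume that there are at least $2d$ balls. Multiply all radii by
$t\in(0,1]$, keeping the centers. Let $t_0$ be the infimum of the $t$ for which
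every $2d-1$ balls have an order-respecting transversal. If $t_0=0$, then any
three centers are collinear, and the line through the centers is a transversal.

If $t_0>0$, then by compactness the property still holds at $t_0$, and some
subfamily $\G$ of size $2d-1$ loses it for all $t<t_0$. At $t_0$, no
order-respecting transversal to $\G$ meets all the interiors. By
Lemma~\ref{lem:unique}, $\G$ has exactly one order-respecting transversal. By
the Extension Lemma, this line meets every other ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Suppose that a family satisfying the hypothesis has no line transversal, and
take a minimal subfamily without one. Its size $n$ is at least $4d-3\ge9$, so
$2d-1<n/2+1$. By Lemma~\ref{lem:majority}, it can be ordered so that every
$2d-1$ of its balls have an order-respecting transversal. By
Theorem~\ref{thm:hadwiger} it has a transversal, a contradiction.

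For the lower bound, shrink the balls of Lemma~\ref{lem:construction} about
their centers by a common factor slightly less than one, and rescale. Any
$4d-5$ of the resulting unit balls have a line transversal, but all $4d-4$ do
not.
\end{proof}

The extremal choice in the next proof follows Lov\'asz's argument for the
colorful Helly theorem (see~\cite{Barany}).

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Put $c=m+br$, and suppose that every $k$-flat misses more than $c$ members of
$\F$. By applying Lemma~\ref{lem:obstruction} repeatedly, we find $r$ pairwise
disjoint subfamilies of size at most $b$, none of which has a $k$-transversal.
Keep the $N+2$ subfamilies given by Lemma~\ref{lem:ramsey}. Among all choices
of one member from each, let $\G$ maximize $t=\tau(\G)$. By
Lemma~\ref{lem:basis} we have $t\le1$, and there is a $\G_0\subseteq\G$ of size
at most $N+1$ such that the sets $K^t$, $K\in\G_0$, have a unique
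$k$-transversal $E$.

One of the $N+2$ subfamilies, say $\mathcal C$, is disjoint from $\G_0$. For
every $X\in\mathcal C$, the maximality of $t$ gives $\tau(\G_0\cup\{X\})\le t$.
The flat attaining this value must be $E$, so $E$ meets $X^t\subseteq X$. Thus
$E$ is a transversal to $\mathcal C$, a contradiction.

It remains to show that $N+1$ cannot be replaced by $N$. Given $n$, choose
$n(N+1)$ contacts $(x_i,h_i)$ on a $k$-flat $E$ such that any $N$ of their
functionals are independent and any $k+1$ of the $x_i$ are affinely
independent. A generic choice will do, since the functionals of all contacts
span the dual space. Dilate $E$ until the $x_i$ are $1$-spread; this preserves
independence.

Divide the contacts into $n$ groups of size $N+1$. The functionals in each
group satisfy a linear relation with nonzero coefficients. As
in~\cite[Section~4.2]{ACGR}, we make all the coefficients positive by replacing
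some $h_i$ with $-h_i$. The balls $B(x_i+h_i,1)$ are $(k-1)$-separated, as one
sees by projecting to $E$. By Lemmas~\ref{lem:spread} and~\ref{lem:rigid}, $E$
is the only $k$-transversal to each group. By Lemma~\ref{lem:first}(i), the
interiors of any $N$ of the balls have a $k$-transversal. Now shrink the balls
slightly and rescale. Any $N$ of them still have a $k$-transversal, but every
$k$-flat misses a ball in each of the $n$ groups.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
For each $n\ge3$ we construct a $(k-1)$-separated family without a
$k$-transversal in which any $n-1$ balls have one. We first take $k=2$ and
work in $\R^2\times\R$. Let $0<\alpha\le\pi/6$, let
$R=1/(\sin\alpha\cos\frac\pi n)$, and let
$u_j=(\cos\frac{j\pi}n,\sin\frac{j\pi}n)$ for $1\le j\le n$. Take unit balls
$A_\pm$ centered at $(0,\pm1/\cos\alpha)$ and $C_j$ centered at $(Ru_j,0)$.

Suppose that the plane $\{\,(x,z)\mid\xi\cdot x+\zeta z=\beta\,\}$, with
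$|\xi|^2+\zeta^2=1$, meets $A_+$ and $A_-$. Then
$|\zeta|\le(1-|\beta|)\cos\alpha$, and so
\[
|\xi|^2\ge\sin^2\alpha+|\beta|\cos^2\alpha
\ge(1+3|\beta|)\sin^2\alpha\ge(1+|\beta|)^2\sin^2\alpha>0 .
\]
If the plane also meets $C_j$, then $R|\xi\cdot u_j|\le1+|\beta|$, which gives
\begin{equation}\label{eq:angle}
|\xi\cdot u_j|\le|\xi|\cos(\pi/n).
\end{equation}
This fails for some $j$, so the family has no plane transversal. The plane with
$\xi=u_j\sin\alpha$, $\zeta=\cos\alpha$, and $\beta=0$ meets all the balls
except $C_j$, so any $n-1$ balls have one.

A line meeting $A_+$, $A_-$, and $C_j$ would lie in a plane with $\xi$ parallel
to $u_j$, contrary to~\eqref{eq:angle}. Any other three centers project to
three of the points $0,Ru_1,\dots,Ru_n$, no three of which are collinear. So
the family is $1$-separated once $\alpha$ is small.

Next suppose that $B_1,\dots,B_s$ is such a family for $k$-flats in $\R^{k+1}$,
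and put $B_{s+1}=B_1$. Lift the centers one after another to $\R^{k+2}$, at
rapidly increasing heights. If a subfamily of $\{B_1,\dots,B_{i-1}\}$ has no
$j$-transversal, then its lift and the lift of $B_i$ have no common
$(j+1)$-transversal, provided $B_i$ is lifted high enough. Indeed, a limit of
such flats would be vertical and would project to a $j$-transversal. So the
lifted family is $k$-separated and has no $(k+1)$-transversal, while any $n-1$
of its members have a vertical one. By induction this settles $d=k+1$.

For larger $d$, keep the centers in a subspace $\R^{k+1}\subset\R^d$.
Orthogonal projection to this subspace shows that no subfamily acquires a
transversal of dimension $k-1$ or $k$.
\end{proof}

\section{Concluding remarks}

The value $4d-4=2(2d-1)-2$ has a simple meaning. It takes $2d-1$ balls to rule
out one order, there are two orders to rule out, and the two certificates share
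the pair on which the orders differ. The plane is the only exception, with
Helly number five instead of four. The majority argument needs nine balls, and
$4d-3\ge9$ holds exactly when $d\ge3$.

Our constant $c(d,\kappa)$ comes from Ramsey's theorem, and we have not tried
to optimize it. We do not know whether, for lines and unit balls, it can be
taken independent of $d$. We also do not know whether the disjoint translates
of each fixed smooth body of positive curvature in $\R^3$ have a finite Helly
number for line transversals. Theorem~\ref{thm:flats} shows that if every five
of them have a transversal, then some line misses only boundedly many.

\end{document}
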